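\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Best likelihood chain: the sharp detection threshold of gravitational wave chirps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several sources of gravitational waves should emit chirps whose phase cannot be predicted. Searches for them, such as the best chirplet chain, are described as near-optimal on the basis of approximations and simulations. We ask what the best possible sensitivity is and whether a tractable search reaches it. We consider chirps of duration $T$ whose frequency has a second derivative bounded by $\ddot F$, in white Gaussian noise. When the band and the chirping rate limit accommodate a fixed fraction of the sweep allowed by $\ddot F$, we prove that there is an all-or-nothing transition at the signal-to-noise ratio $\rho^2=\kappa(2\pi\ddot FT^3)^{1/3}$, as $\ddot FT^3\to\infty$. The constant $\kappa$ is universal and lies between $0.357$ and $2.642$. Below the threshold, no statistic does better than guessing in the worst case. Above it, a dynamic programming search detects every chirp of the model with exponentially small error probabilities. In the usual scaling, this search takes $O(N^{4/3}\ln N)$ operations for $N$ samples. It is thus asymptotically optimal among all searches, including the constant factor in the sight distance.
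\end{abstract}

\maketitle

\section{Introduction}

Matched filtering for gravitational waves (GWs) needs an accurate prediction of the phase. For newly born neutron stars, unstable accretion flows and other complex sources, we only expect a frequency that varies smoothly. The search must then cover a set of chirps that no small number of parameters describes.

Chassande-Mottin and Pai \cite{CP} formalized this situation with the \textit{smooth chirp} model. They showed that chains of linear chirplets form a tight template grid for it. They approximated the matched filter by a path integral of the Wigner-Ville distribution, which they maximized by dynamic programming (DP). Two gaps separate this method from an optimal one. The approximation discards interference terms without an error bound. Moreover, as they point out, the maximum likelihood statistic being approximated is not itself known to be optimal.

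Cand\`es, Charlton and Helgason \cite{CCH,Helgason} developed a related search which sums the powers of multiscale chirplets along a path. Loosely coherent statistics \cite{Dergachev} and hidden Markov models, without and with phase tracking \cite{Suvorova,Melatos}, address wandering continuous signals. Motivated by chirps, Arias-Castro \textit{et al.} \cite{maze} studied the limits of detecting a path in a graph with independent variables at the nodes. They found the threshold exactly for a tree, and up to logarithmic factors for the planar lattice. For the chirps themselves, whose templates overlap, we know of no earlier proof that a sharp threshold exists or that a search attains it.

In this paper we prove both statements. The order of magnitude of the threshold is the one suggested by counting coherent segments. Our contribution is that the impossibility bound and the performance of a polynomial-time search meet at the same constant.

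The closest mathematical result is the theorem of Junk and Lacoin \cite{JL} that strong and very strong disorder coincide for directed polymers (see \cite{HXX} for an adaptation to continuous space). We borrow their strategy of proving that an endpoint localizes and then chaining rare gains. Their theorem concerns one fixed random walk among independent weights. Here the argument must hold uniformly over all laws of the phase, with arbitrary memory, and for oscillating long-range overlaps. We achieve this by adding a small random dither to the phase.

Section \ref{sec:model} states the result and Sec.~\ref{sec:kappa} defines the constant $\kappa$. Section \ref{sec:sharp} shows that a finite-length criterion holds as soon as $\kappa$ is exceeded. Section \ref{sec:search} turns this criterion into a search, and Sec.~\ref{sec:lower} shows that every search fails below $\kappa$. The consequences are discussed in Sec.~\ref{sec:disc}. Technical estimates are in the appendices.

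\section{Smooth chirps and their detection threshold}
\label{sec:model}

We observe $N$ samples at the rate $f_s=1/t_s$ during $T=Nt_s$ and decide between
\begin{equation}
(H_0)\quad x_k=n_k,\qquad\qquad (H_1)\quad x_k=A\cos\phi(kt_s)+n_k ,
\end{equation}
where the $n_k$ are independent standard Gaussian variables. The signal-to-noise ratio (SNR) is defined by $\rho^2=A^2N/2$. The frequency $f=(2\pi)^{-1}d\phi/dt$ of a smooth chirp obeys
\begin{equation}
\label{model}
|\dot f|\le\dot F,\qquad |\ddot f|\le\ddot F,\qquad f_l\le f\le f_s/2-f_l .
\end{equation}
The guard band $f_l$ is also needed in \cite{CP}. We read the second condition as a Lipschitz bound on $\dot f$.\footnote{Requiring $\ddot f$ to be continuous changes nothing. The chirps used in Sec.~\ref{sec:lower} satisfy the other two conditions with a margin, so they can be smoothed, and error probabilities are continuous in the signal.} The \textit{risk} of a test is its false alarm probability plus its largest false dismissal probability over the smooth chirps of the given SNR.

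The coherence time and the number of coherent segments are
\begin{equation}
\tau=(2\pi\ddot F)^{-1/3},\qquad K=T/\tau=(2\pi\ddot FT^3)^{1/3}.
\end{equation}

\medskip
\noindent\textbf{Theorem.} \textit{There is a universal constant $\kappa$, with}
\begin{equation}
\label{bracket}
\frac5{14}\le\kappa\le\frac6\pi\,7^{1/6},
\end{equation}
\textit{such that the following holds for fixed $b>0$ along any sequence of problems with $K\to\infty$.}

\textit{(i) Let $b<\kappa$. Suppose that $\dot F\ge c\ddot FT$ and $f_s\ge c\ddot FT^2$ for some fixed $c>0$, and that $f_l\le f_s/8$. Then the smallest risk of any test at $\rho^2=bK$ tends to $1$.}

\textit{(ii) Let $b>\kappa$. Suppose that $f_l\tau\to\infty$ and $\ln N=o(K)$. Then, for large $K$, the test of Sec.~\ref{sec:search} has risk at most $e^{-K/C_b}$ at every $\rho^2\ge bK$. It takes at most}
\begin{equation}
\label{cost}
C_b\,\min\{1+\dot F\tau^2,\;N/K\}\;N\ln N
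\end{equation}
\textit{operations. The constant $C_b$ depends on $b$ only.}
\medskip

Both parts apply in the \textit{usual scaling}, where $\ddot FT^3$ and $\dot FT^2$ are proportional to $N$ and $f_l/f_s\in(0,1/8]$ is fixed. This is the scaling of the chirps $\cos(N\varphi(t/T))$ considered in \cite{CCH}.

\section{Invisible chirps}
\label{sec:kappa}

\subsection{Reduced units and ideal observation}

From now on, time is measured in units of $\tau$. The duration is $K$, the sampling step is $h=K/N$, and Eq.~(\ref{model}) says that $\phi''$ is 1-Lipschitz and
\begin{equation}
|\phi''|\le r_*\equiv2\pi\dot F\tau^2,\qquad \omega_l\le\phi'\le\pi/h-\omega_l,\qquad\omega_l\equiv2\pi f_l\tau .
\end{equation}
We call $(\phi',\phi'')$ the \textit{state} of the chirp and measure distances between states in the maximum norm. A \textit{cell} is a square $z+[0,1)^2$ with $z\in\mathbb Z^2$, and $X_n$ is the cell occupied at the integer time $n$.

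Let $\cS_a$ be the set of phases on $[0,\infty)$ such that $\phi''$ is $a$-Lipschitz, $\phi(0)\in[0,2\pi]$ and the initial state is in $[0,1]^2$. It is compact for the locally uniform convergence of $(\phi,\phi',\phi'')$.

We first study the complex, continuous-time observation
\begin{equation}
\label{ideal}
dY=\sqrt b\,e^{i\phi(t)}dt+dW ,
\end{equation}
where the real and imaginary parts of $W$ are independent standard Brownian motions. The \textit{rate} $b$ is the squared SNR per unit time. Multiplying $dY$ by $e^{i\psi(t)}$ adds $\psi$ to the phase and preserves the law of the noise. In particular, demodulation by the chirplet phase $P_z(t)=z_1t+z_2t^2/2$ moves the initial cell $z$ to the origin and maps cells to cells at integer times.

A \textit{prior} $\nu$ is a probability law for $\phi$. We write $\P_0$ for pure noise, $\P_\phi$ for a given phase, and $\P_\nu$ when $\phi$ is drawn from $\nu$. The data up to time $n$ generate $\cF_n$. The likelihood ratios are
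\begin{equation}
e_t(\phi)=\exp\Big(\sqrt b\,\re\int_0^te^{-i\phi}dY-\frac{bt}2\Big),\qquad Z_t=\int e_t\,d\nu .
\end{equation}
Integration by parts shows that $e_t$ is continuous in $\phi$ for each $Y$. We also set
\begin{equation}
Z_n(z)=\int e_n\one_{X_n=z}\,d\nu,\qquad \mu_n(z)=\frac{Z_n(z)}{Z_n},\qquad J_n=\sum_z\mu_n(z)^2,\qquad \Phi_n=\E_0\sum_zZ_n(z)^2 .
\end{equation}
Thus $\mu_n$ is the posterior law of the current cell. The \textit{collision probability} $J_n$ is the chance that two independent posterior draws share a cell.

\subsection{Definition of $\kappa$}

We call a prior \textit{invisible} if the law of $Y$ on the whole half-line under $\P_\nu$ is absolutely continuous with respect to $\P_0$. We define
\begin{equation}
\kappa=\sup\{b:\ \text{some prior on $\cS_1$ is invisible at rate $b$}\}.
\end{equation}
Adding noise preserves invisibility, so an invisible prior exists for every $b<\kappa$.

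Under $\P_\nu$, $1/Z_n$ is a positive martingale and $Z_n$ has a limit in $(0,\infty]$. By the Lebesgue decomposition, $\nu$ is invisible if and only if this limit is finite $\P_\nu$-almost surely, or equivalently if $Z_n$ converges in $L^1(\P_0)$.

\subsection{Two bounds on the second moment}

For two phases $\phi,\tilde\phi$, define the overlaps
\begin{equation}
q_j=\int_j^{j+1}e^{i(\tilde\phi-\phi)}dt,\qquad Q_n=\re\sum_{j<n}q_j .
\end{equation}
A Gaussian integration gives $\E_\nu Z_n=\E_0Z_n^2=\E\,e^{bQ_n}$, where the two phases are drawn independently from $\nu$. In this subsection, $\nu$ is any prior for which $\phi''$ is 2-Lipschitz.

\paragraph{Spread priors are hard to see.}
Fix $n$. Two states that are far apart at time $0$ remain so until time $n$. By Eq.~(\ref{decay}), $|Q_n|$ is then uniformly small. By the Cauchy-Schwarz inequality, the two initial states are within a distance $R$ with probability at most $(2R+3)^2J_0$. Hence there is a bounded function $\varepsilon_n$, independent of $\nu$, such that
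\begin{equation}
\label{dilute}
\|Z_n-1\|_{L^2(\P_0)}\le\varepsilon_n(J_0),\qquad \lim_{J\to0}\varepsilon_n(J)=0 .
\end{equation}

\paragraph{Extra SNR rewards collisions.}
Let $0\le b_0<b$. An observation at rate $b$ is equivalent to two independent observations at rates $b_0$ and $b-b_0$. Rotate the second one by an independent, unrevealed uniform angle on each unit interval. This preserves the noise, so by Jensen's inequality it cannot increase the second moment of the likelihood ratio. It replaces each factor $e^{(b-b_0)\re q_j}$ by the Bessel function $I_0((b-b_0)|q_j|)\ge1+(b-b_0)^2|q_j|^2/4$.

If $X_j=\tilde X_j$, the phase difference varies by at most $1+1/2+4/6=13/6$ over $[j,j+1]$. Then $|q_j|^2\ge\cos^2(13/12)>1/5$. We obtain
\begin{equation}
\label{reward}
\E_0Z_n^2\ge\E\Big[e^{b_0Q_n}\prod_{j<n}\big(1+\lambda\one_{X_j=\tilde X_j}\big)\Big],\qquad\lambda=\frac{(b-b_0)^2}{20}.
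\end{equation}

\section{Is the transition sharp?}
\label{sec:sharp}

Above $\kappa$, the definition says nothing about how fast evidence accumulates. We measure the evidence by the smallest Kullback-Leibler divergence,
\begin{equation}
D_n(b)=\inf_{\nu\text{ on }\cS_1}\E_\nu\ln Z_n .
\end{equation}
A chirp can reach of order $n^3$ cells in a time $n$, so a search needs $D_n$ to exceed roughly $3\ln n$. We show that this happens for every $b>\kappa$.

Throughout this section we fix $b_0$ and $\delta\in(0,1]$ such that $(1+\delta)^{1/3}\kappa<b_0<b$. The constants $C$ may depend on $b,b_0,\delta$. They never depend on the prior or on $n$.

\subsection{The likelihood ratio diverges uniformly}

Rescaling time maps $\cS_{1+\delta}$ into $\cS_1$ and divides the rate by $(1+\delta)^{1/3}$. Thus no prior on $\cS_{1+\delta}$ is invisible at rate $b_0$ or $b$.

Let $\nu$ be a prior on $\cS_{1+\delta}$. For each $m$ and $Y$, the function $e_m$ is bounded above and away from zero on this compact set. The event $\{\sup_nZ_n<\infty\}$ therefore depends only on the increments of $Y$ after time $m$. By Kolmogorov's zero-one law, its $\P_\phi$-probability is $0$ or $1$ for each $\phi$.

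Suppose that the set $B$ of phases for which it is $1$ has $\nu(B)>0$. The prior $\nu(\cdot|B)$ has likelihood ratio at most $Z_n/\nu(B)$, so it is invisible, which is a contradiction. Hence $Z_n\to\infty$ almost surely under $\P_\nu$.

Since $\E_\nu Z_n^{-1}=1$, it follows that $\E_0Z_n^{1/2}=\E_\nu Z_n^{-1/2}\to0$. This quantity decreases with $n$ and is continuous in $\nu$ on the weakly compact set of priors. By Dini's theorem the convergence is uniform. Markov's inequality then gives, at both rates and for every $M$,
\begin{equation}
\label{uniform}
\sup_{\nu\text{ on }\cS_{1+\delta}}\P_\nu(Z_n\le M)\longrightarrow0 .
\end{equation}

\subsection{Dithered priors}

The \textit{dither} $\psi$ starts with $\psi=\psi'=\psi''=0$ and has $\psi'''=\delta\xi_j$ on $[j,j+1)$, where the $\xi_j$ are independent and uniform on $[-1,1]$. A prior is \textit{dithered} if it is the law of $\phi_0+\psi$, where $\phi_0$ is any random phase independent of $\psi$ with $\phi_0''$ 1-Lipschitz. It is \textit{pinned} if $X_0$ is deterministic. After demodulation, Eq.~(\ref{uniform}) applies to all pinned dithered priors.

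These priors have a \textit{restart property}. Given $\cF_n$ and any of the cells $X_0,\dots,X_n$, the law of $\phi(n+\cdot)$ is again dithered, and it is pinned if $X_n$ is given. Indeed, the future $\xi_j$ and the future noise are independent of $\phi_0$ and of the past. The same holds at bounded stopping times of $(\cF_n)$.

Two chirps with very different chirping rates still overlap when their frequency tracks cross. The dither makes the total effect of such crossings small. Call the step $j$ \textit{far} if the two states at time $j$ are more than $R$ apart. Appendix \ref{app:overlap} shows that $R$ can be chosen so that
\begin{equation}
\label{far}
(e^b-1)\,\E\sum_{j\ge0}|q_j|\one_{j\text{ far}}\le\frac12
\end{equation}
whenever $\tilde\phi-\phi=g+\psi$, with $g$ deterministic and $g''$ 3-Lipschitz. We fix this $R$.

\subsection{Only collisions make the likelihood ratio grow}

Let $\nu$ be dithered. As in the size-biasing method for polymers \cite{Birkner}, we condition on the true phase $\phi$. Let $\tilde\phi=\tilde\phi_0+\tilde\psi$ be a template drawn from $\nu$, and let $\cG_n$ be generated by $\tilde\phi_0$ and $\tilde\xi_0,\dots,\tilde\xi_{n-1}$. Define
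\begin{equation}
H_n=\E\Big[\exp\Big(b\sum_{j\ge n}|q_j|\one_{j\text{ far}}\Big)\Big|\,\cG_n\Big].
\end{equation}
The exponential is at most $\prod_{j\ge n}(1+(e^b-1)|q_j|\one_{j\text{ far}})$. Expand this product and apply Eq.~(\ref{far}) conditionally to each index in turn, starting with the latest (Khas'minskii's argument). The terms of degree $k$ contribute at most $2^{-k}$, so $1\le H_n\le2$.

Let $U_n$ be the average of $e_n(\tilde\phi)H_n$ over the template. Then $Z_n\le U_n\le2Z_n$. Averaging over the next unit of noise multiplies $e_n(\tilde\phi)$ by $e^{b\re q_n}$. Moreover, $\E[e^{b\re q_n}H_{n+1}|\cG_n]$ is at most $H_n$ if step $n$ is far, and at most $e^bH_n$ otherwise. Therefore
\begin{equation}
\label{drift}
\E_\nu[U_{n+1}|\cF_n,\phi]\le U_n+2(e^b-1)Z_nm_n ,
\end{equation}
where $m_n$ is the posterior mass of the states within $R$ of the true one. Given $\cF_n$, the true state is itself a posterior draw, so $\E_\nu[m_n|\cF_n]\le(2R+3)^2J_n$.

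Summing Eq.~(\ref{drift}) and using $\E_\nu Z_jJ_j=\Phi_j$, we get
\begin{equation}
\label{L2}
\E_\nu Z_n\le2+C\sum_{j<n}\Phi_j .
\end{equation}
Applying Jensen's inequality to $\ln U_{n+1}$ before summing gives, for any bounded stopping time $\sigma$ of $(\cF_n)$,
\begin{equation}
\label{KL}
\E_\nu\ln Z_\sigma\le\ln2+C\,\E_\nu\sum_{j<\sigma}J_j .
\end{equation}
Both bounds also hold at the lower rate $b_0$.

\subsection{Collisions multiply}

We first work at rate $b_0$. By Eqs.~(\ref{uniform}) and (\ref{L2}), there is an integer $\ell_0$ such that every pinned dithered prior has
\begin{equation}
\label{susc}
\sum_{j=1}^{\ell_0}\Phi_j\ge2/\lambda .
\end{equation}
Take such a prior, set $n=k\ell_0+1$, and expand the product in Eq.~(\ref{reward}). All terms are nonnegative. Keep those indexed by times $t_1<\dots<t_k$ whose gaps $t_i-t_{i-1}$ lie in $\{1,\dots,\ell_0\}$, with $t_0=0$.

Let $Z_t(z_1,\dots,z_k)$ be the integral of $e_t$, at rate $b_0$, over the phases with $X_{t_i}=z_i$ for all $i$. The term with these times is
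\begin{equation}
\lambda^k\sum_{z_1,\dots,z_k}\E_0Z_n(z_1,\dots,z_k)^2\ \ge\ \lambda^k\sum_{z_1,\dots,z_k}\E_0Z_{t_k}(z_1,\dots,z_k)^2 ,
\end{equation}
by the martingale property. The restart property gives
$Z_{t_k}(z_1,\dots,z_k)=Z_{t_{k-1}}(z_1,\dots,z_{k-1})\,Z'_{t_k-t_{k-1}}(z_k)$,
where, given $\cF_{t_{k-1}}$, the factor $Z'$ belongs to a pinned dithered prior. By Eq.~(\ref{susc}), summing over $z_k$ and $t_k$ produces a factor of at least $2/\lambda$. Iterating, we find $\E_0Z_n^2\ge2^k$ at rate $b$.

From here on the rate is $b$. At most $Cn^3$ cells are reachable at time $n$, so $\Phi_n\ge2^k/(Cn^3)$. We can thus fix an integer $w$ such that $\Phi_w\ge3$ for every pinned dithered prior.

Now let $\nu$ be any dithered prior. Let $Z^z$ refer to $\nu$ conditioned on $X_0=z$, and put $S_z=\sum_yZ_w^z(y)^2$. Then $\E_0S_z\ge3$ and $\E_0S_z^2\le\E_0(Z_w^z)^4\le e^{6bw}$. We drop the cross terms in $Z_w(y)^2=(\sum_z\mu_0(z)Z_w^z(y))^2$ and use $1/Z\ge1-(Z-1)$ and Eq.~(\ref{dilute}):
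\begin{equation}
\E_\nu J_w=\E_0\frac{\sum_yZ_w(y)^2}{Z_w}\ge\sum_z\mu_0(z)^2\,\E_0\frac{S_z}{Z_w}\ge J_0\big(3-e^{3bw}\varepsilon_w(J_0)\big).
\end{equation}
By the restart property, there is therefore an $\eta\in(0,1)$ such that, for every dithered prior and every $j$,
\begin{equation}
\label{double}
\E_\nu[J_{j+w}|\cF_j]\ge2J_j\qquad\text{whenever }J_j\le\eta .
\end{equation}

\subsection{The posterior localizes}

Let $\nu$ be pinned and dithered, and let $G\ge1$. The numbers $m,M,\ell_1$ chosen below depend on $G$ but not on $\nu$.

By Eq.~(\ref{uniform}), choose $m$ with $\P_\nu(Z_m<8G/\eta)\le1/8$. Let $\sigma$ be the first time $j\ge m$ with $J_j>\eta$, capped at $\ell_1>m$. Equation (\ref{double}) and $J_j\le1$ give
\begin{equation}
2\,\E_\nu\sum_{m\le j<\sigma}J_j\le\E_\nu\sum_{m\le j<\sigma}J_{j+w}\le w+\E_\nu\sum_{m\le j<\sigma}J_j .
\end{equation}
By Eq.~(\ref{KL}), $\E_\nu\ln Z_\sigma\le\ln2+C(m+w)$, whatever the cap. The negative part of $\ln Z_\sigma$ has mean at most $\E_\nu Z_\sigma^{-1}=1$. We can thus choose $M$, independent of $\ell_1$, with $\P_\nu(Z_\sigma>M)\le1/8$. We then choose $\ell_1$ with $\P_\nu(Z_{\ell_1}\le M)\le1/8$. Finally, $\E_\nu[Z_m/Z_\sigma]=1$ gives $\P_\nu(Z_\sigma<Z_m/8)\le1/8$.

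Outside these four events we have $\sigma<\ell_1$ and $Z_\sigma\ge G/\eta$. The $\cF_\sigma$-measurable event $\{J_\sigma>\eta,\ Z_\sigma\ge G/\eta\}$ therefore has probability at least $1/2$. On it, some cell has posterior mass above $\eta$, and this mass is the conditional probability that it is the true cell. We conclude that
\begin{equation}
\label{local}
\P_\nu\big(Z_\sigma(X_\sigma)\ge G\big)\ge p\equiv\eta/2,\qquad\sigma\le\ell_1 .
\end{equation}
The probability $p$ does not depend on the gain $G$.

\subsection{The evidence outgrows the number of cells}

Take $G=p^{-6}$. Given $\cF_\sigma$ and $X_\sigma$, the future has a pinned dithered prior, whose likelihoods $Z'$ satisfy $Z_{\sigma+j}(y)\ge Z_\sigma(X_\sigma)Z'_j(y)$. Applying Eq.~(\ref{local}) $k$ times in succession yields
\begin{equation}
\label{chain}
\P_\nu\Big(\max_{j\le k\ell_1}Z_j\ge G^k\Big)\ge p^k .
\end{equation}

Now let $\nu$ be obtained by dithering an arbitrary prior on $\cS_1$. At any time $t\le n$, at most $V=Cn^3$ cells are reachable. Given $\cF_t$, the true cell thus has $\mu_t(X_t)\ge1/(2V)$ with probability at least $1/2$. Let $k$ be the least integer with $G^k\ge2e^2V$. Then $k\le C\ln n$ and $p^k\ge n^{-1/2}/C$.

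Consider the event $\{\max_{j\le k\ell_1}Z_{t+j}/Z_t\ge e^2\}$. Restarting from $X_t$ and using Eq.~(\ref{chain}), we see that its conditional probability $\alpha$ under $\P_\nu$, given $\cF_t$, is at least $p^k/2$. By optional stopping, its conditional probability $\beta$ under $\P_0$ is at most $e^{-2}\alpha$. The data processing inequality gives
\begin{equation}
\E_\nu\Big[\ln\frac{Z_{t+k\ell_1}}{Z_t}\Big|\cF_t\Big]\ge\alpha\ln\frac\alpha\beta+(1-\alpha)\ln\frac{1-\alpha}{1-\beta}\ge2\alpha-\alpha\ge\frac{p^k}2 .
\end{equation}
We add this over $\lfloor n/(k\ell_1)\rfloor$ consecutive windows. The remaining time contributes a nonnegative divergence.

Dithering can be performed on the data, by multiplying them by $e^{i\psi}$. The divergence of the original prior is therefore at least that of $\nu$. We arrive at the \textit{sharpness bound}: for every $b>\kappa$ and all large $n$,
\begin{equation}
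\label{growth}
D_n(b)\ge\frac{\sqrt n}{C\ln n}.
\end{equation}

\section{Find the best likelihood chain}
\label{sec:search}

We now prove part (ii). The only property of $b$ used in this section is that
\begin{equation}
\label{criterion}
D_\ell(b)=\ln(15\ell^3)+4\gamma\qquad\text{for some integer $\ell\ge1$ and some $\gamma>0$.}
\end{equation}
By Eq.~(\ref{growth}), this holds for every $b>\kappa$. It plays the role of the finite-volume criterion for polymers \cite{CV}.

\subsection{A fixed bank of weighted templates}

Choose $\phi^1,\dots,\phi^M\in\cS_1$ such that every phase of $\cS_1$ is within $\gamma/(b\ell)$ of one of them, uniformly on $[0,\ell]$. Choose probability weights $\nu_m$ that minimize the convex function $\E_0Z\ln Z$, where $Z=\sum_m\nu_me_\ell(\phi^m)$. This is the information projection used for growth-optimal tests \cite{GHK}. The bank and the weights depend on $b$ only.

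At the minimum, the derivative towards the $m$th vertex of the simplex is nonnegative. This derivative is
\begin{equation}
\E_0\big[(e_\ell(\phi^m)-Z)(1+\ln Z)\big]=\E_{\phi^m}\ln Z-\E_0Z\ln Z ,
\end{equation}
so $\E_{\phi^m}\ln Z\ge D_\ell(b)$ for all $m$. Changing the true phase by at most $\gamma/(b\ell)$ changes each $\ln e_\ell(\phi^m)$ by at most $\gamma$. Hence
\begin{equation}
\label{mean}
\E_\phi\ln Z\ge\ln(15\ell^3)+3\gamma\qquad\text{for all }\phi\in\cS_1 .
\end{equation}

\subsection{Maximization with dynamic programming}

We return to the real samples $x_k$ and use the $n=\lfloor K/\ell\rfloor$ blocks $[j\ell,(j+1)\ell)$. For block $j$ and cell $z$, the bank is carried by the chirplet $P_z$:
\begin{equation}
s_k^m=\sqrt{2bh}\,\cos\big[(P_z+\phi^m)(kh-j\ell)\big],\qquad
\Lambda_j(z)=\ln\sum_m\nu_m\exp\sum_{k\in\text{block }j}\Big(x_ks_k^m-\frac{(s_k^m)^2}2\Big).
\end{equation}
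The band limits imply $|\phi''|\le\pi/h+1$. We therefore keep only the cells with $0\le z_1\le\pi/h$ and $|z_2|\le1+\min\{r_*,\pi/h+1\}$. There are $O(N^2)$ of them.

A cell $y$ may follow $z$ if
\begin{equation}
|y_2-z_2|\le\ell,\qquad|y_1-z_1-\ell z_2|\le2\ell^2 .
\end{equation}
Each cell has at most $(2\ell+1)(4\ell^2+1)\le15\ell^3$ successors. By Taylor's formula, the cells $X_{j\ell}$ of any smooth chirp form an admissible chain. The \textit{best likelihood chain} statistic is
\begin{equation}
\Lambda_{\max}=\max_{\text{admissible chains}}\ \sum_{j<n}\Lambda_j(z^{(j)}) ,
\end{equation}
and we decide $H_1$ when $\Lambda_{\max}\ge n[\ln(15\ell^3)+\gamma]$.

As in \cite{CP}, additivity permits DP. The best score of a chain ending in $y$ at block $j$ is $\Lambda_j(y)$ plus the largest best score among the predecessors of $y$. The recursion computes $\Lambda_{\max}$ exactly.

\subsection{Error probabilities}

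\paragraph{False alarms.}
Under $H_0$, $\exp\sum_j\Lambda_j(z^{(j)})$ has mean exactly $1$ for each chain. There are $O(N^2)(15\ell^3)^n$ chains. By Markov's inequality and the union bound, the false alarm probability is $O(N^2e^{-\gamma n})$.

\paragraph{False dismissals.}
First take $\rho^2=bK$, that is $A=\sqrt{2bh}$, and follow the true chain $z^{(j)}=X_{j\ell}$. On each block, the true phase minus $P_{z^{(j)}}$ is, modulo $2\pi$, the restriction of an element of $\cS_1$.

The $M$ exponents in $\Lambda_j$ form a Gaussian vector whose mean and covariance are given by scalar products among the signal and the templates. By Appendix \ref{app:sample}, they differ from their values in the model (\ref{ideal}) by $O(h+1/\omega_l)$, uniformly over blocks and chirps. This tends to zero, since $\omega_l\to\infty$ and $\omega_l\le\pi/(2h)$. The expectation of $\Lambda_j$ is uniformly continuous in this mean and covariance on bounded sets. For large $K$, Eq.~(\ref{mean}) thus gives
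\begin{equation}
\E\Lambda_j(z^{(j)})\ge\ln(15\ell^3)+2\gamma .
\end{equation}
The left side is convex in the true amplitude $A$ and is nonpositive at $A=0$. The inequality therefore persists at all larger amplitudes.

Each partial derivative of $\sum_j\Lambda_j(z^{(j)})$ with respect to the noise is at most $\sqrt{2bh}$ in modulus. This sum is thus $\sqrt{2bK}$-Lipschitz. Gaussian concentration bounds the false dismissal probability by $\exp[-\gamma^2n^2/(4bK)]$. Since $n\sim K/\ell$ and $\ln N=o(K)$, both errors are exponentially small in $K$.

\subsection{Computational cost}

For fixed $j$, $m$ and $z_2$, the sums $\sum_kx_ks_k^m$ and $\sum_k(s_k^m)^2$ for all $z_1$ are Fourier sums at equally spaced frequencies. The chirp-$z$ transform gives them in $O(h^{-1}\ln N)$ operations. The DP takes a bounded number of operations per block and cell. Multiplying by the number of blocks and of values of $z_2$, and using $K/h=N$, we obtain Eq.~(\ref{cost}). This proves part (ii).

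\section{Can any search do better?}
\label{sec:lower}

Let $b<\kappa$ and let $\nu$ be invisible. To prove part (i), we turn $\nu$ into a prior that respects Eq.~(\ref{model}) and whose likelihood ratio tends to $1$. All norms in this section are taken under $\P_0$.

\subsection{Preparing the prior}

We may assume that $\phi=\phi'=\phi''=0$ initially. To arrange this, prepend a quintic polynomial that leads from these values to the original ones. Over a fixed, long enough interval its third derivative is bounded by $1$. The new likelihood ratio is at most the old one, evaluated on the shifted data, times a finite random factor. The prior thus remains invisible. We may also assume that $\nu$ is symmetric under $\phi\to-\phi$, by mixing it with its reflection.

The posterior of an invisible prior spreads out. Indeed, let $u=Z_{n+1}/Z_n-1$. Conditionally on $\cF_n$, Eq.~(\ref{reward}) with $b_0=0$ gives $\E_0u^2\ge b^2J_n/20$, while $\E_0u^4\le C$. H\"older's inequality $\E_0u^2\le(\E_0|u|)^{2/3}(\E_0u^4)^{1/3}$ then yields
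\begin{equation}
\label{spread}
\E_\nu J_n^{3/2}\le C\|Z_{n+1}-Z_n\|_1\longrightarrow0 .
\end{equation}

\subsection{Confining the chirp to the band}

Fix a large integer $m$ and set $L=\lceil K/m\rceil$. Start with $\phi(0)=\phi''(0)=0$ and with $\phi'(0)$ uniform on $\pi/(2h)+[0,K]$. On each of $m$ successive intervals of length $L$, let the phase be its quadratic Taylor polynomial at the left end plus an independent draw from $\nu$. A star marks the quantities associated with this prior.

The values $\phi''(jL)$ form a symmetric random walk with steps at most $L$. By Kolmogorov's inequality, they stay within $Lm^{3/4}$ with probability at least $1-m^{-1/2}$. On this event, for large $K$ and on $[0,K]$,
\begin{equation}
\label{confine}
|\phi''|\le3Km^{-1/4},\qquad|\phi'-\pi/(2h)|\le K+3K^2m^{-1/4}.
\end{equation}
The hypotheses of part (i) read $r_*\ge cK$ and $1/h\ge cK^2/(2\pi)$. For $m$ large in terms of $c$, and $K$ large, Eq.~(\ref{confine}) implies $|\phi''|<r_*$ and $f_s/8<f<3f_s/8$. The chirp then belongs to the model.

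\subsection{The likelihood ratio tends to one}

We first show that $\E_*J^*_{jL}\to0$ for each $j<m$. For $j=0$, we have $J_0^*\le1/K$. For $j\ge1$, $\E_*J^*_{jL}\le\E_*\max_z\mu^*_{jL}(z)$, which is the best probability of guessing $X_{jL}$ from the data up to time $jL$. Revealing the phase up to time $(j-1)L$ can only increase it. The task is then to place the state of a $\nu$-chirp at time $L$ in a translated unit square, which meets at most four cells. Its success probability is at most $4\E_\nu J_L^{1/2}$, and this tends to zero by Eq.~(\ref{spread}).

Given $\cF_{jL}$, the ratio $Z^*_{(j+1)L}/Z^*_{jL}$ is a mixture of demodulated copies of $Z_L$. For fixed $n\le L$, replacing $Z_L$ by $Z_n$ in this mixture costs at most $\|Z_\infty-Z_n\|_1$. The resulting mixture obeys Eq.~(\ref{dilute}). Summing the martingale increments, we find
\begin{equation}
\|Z_K^*-1\|_1\le\|Z_{mL}^*-1\|_1\le m\|Z_\infty-Z_n\|_1+\sum_{j<m}\E_*\varepsilon_n(J^*_{jL}) .
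\end{equation}
Letting $K\to\infty$ and then $n\to\infty$ shows that $\|Z_K^*-1\|_1\to0$. We now condition the prior on Eq.~(\ref{confine}). Its likelihood ratio $\bar Z$ on $[0,K]$ satisfies $\|\bar Z-1\|_1\le2m^{-1/2}+o(1)$.

\subsection{Back to real samples}

We use Kahane's inequality \cite{Kahane}. For continuous centered Gaussian fields $\Gamma$ on a compact metric space with a finite measure, the expectation of a convex function of at most polynomial growth of $\int e^{\Gamma-\operatorname{Var}\Gamma/2}$ does not decrease when the covariance increases pointwise.

Both $\bar Z$ and the likelihood ratio $Z^{\rm s}$ of the real samples, for the same conditioned prior, are such integrals. By Appendix \ref{app:sample}, their covariances differ uniformly by at most $\epsilon=O(K^{-2})$. Add an independent Gaussian constant of variance $\epsilon$ to the field of $\bar Z$ and apply the inequality to the function $|x-1|$. This gives
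\begin{equation}
\|Z^{\rm s}-1\|_1\le\|\bar Z-1\|_1+\sqrt{e^\epsilon-1}.
\end{equation}
Every test has risk at least $1-\|Z^{\rm s}-1\|_1/2\ge1-m^{-1/2}-o(1)$. Since $m$ is arbitrarily large, part (i) follows.

\section{Discussion}
\label{sec:disc}

\subsection{The value of the threshold}

Let $b_\ell=\inf\{b:D_\ell(b)>\ln(15\ell^3)\}$. The criterion (\ref{criterion}) cannot hold for any $b<\kappa$, because the test of Sec.~\ref{sec:search} would then contradict part (i) in the usual scaling. Thus $b_\ell\ge\kappa$. Together with Eq.~(\ref{growth}), this expresses $\kappa$ through convex problems on finite intervals:
\begin{equation}
\label{formula}
\kappa=\inf_\ell b_\ell=\lim_{\ell\to\infty}b_\ell .
\end{equation}
Appendices \ref{app:upper} and \ref{app:lower} establish Eq.~(\ref{bracket}) and complete the proof of the theorem.

In physical units, the critical SNR is
\begin{equation}
\rho_c=C_*(\ddot FT^3)^{1/6},\qquad 0.81<C_*=\kappa^{1/2}(2\pi)^{1/6}<2.21 .
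\end{equation}
In white noise of one-sided spectral density $S_n$, we have $\rho^2=A^2T/S_n$. The critical strain is then given by $A_c^2=\kappa S_n(2\pi\ddot F)^{1/3}$. Within the range of the theorem, it does not depend on the duration, the bandwidth or $\dot F$.

\subsection{Comparison with existing searches}

Part (i) applies to every statistic. This includes the searches of \cite{CP,CCH,Dergachev,Suvorova,Melatos} and the exhaustive bank of matched filters that the best chirplet chain approximates. Since $b$ can be taken arbitrarily close to $\kappa$, none of them can asymptotically exceed the worst-case sight distance of the best likelihood chain by any fixed factor.

In the usual scaling, Eq.~(\ref{cost}) is $O(N^{4/3}\ln N)$. The best chirplet chain at full frequency resolution costs at least of order $N^2\ln N$ \cite{CP}. The chirplet transform of \cite{CCH} costs $O(N^2\ln^2N)$ with the discretization given there.

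\section{Concluding remarks}

Smooth chirps have a sharp detection threshold, and a chain search attains it. The search averages the likelihood over a fixed bank within each block and maximizes only over the cells that connect the blocks.

The result has three limitations. First, $\kappa$ is characterized by Eq.~(\ref{formula}) but not evaluated, and our bounds on $\rho_c$ differ by a factor of about $2.7$. Second, the statement is asymptotic. We have not estimated the block length or the size of the bank, which may be very large near the threshold, and we make no claim about performance on short data segments. Third, part (i) does not cover $\dot F/(\ddot FT)\to0$ or $f_s/(\ddot FT^2)\to0$, although part (ii) remains valid there. Some restriction is necessary: if $N=o(K^2)$, the total energy of the data already detects chirps with $\sqrt N\ll\rho^2\ll K$.

\appendix

\section{Overlaps of distant chirps}
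\label{app:overlap}

Let $\Delta=\tilde\phi-\phi$ have a 4-Lipschitz second derivative. Put $\omega_j=\Delta'(j)$, $r_j=\Delta''(j)$ and $v_j=|r_j|+4$, so that $|\Delta''|\le v_j$ on $[j,j+1]$. Call $j$ a \textit{crossing} if $|\omega_j|\le2v_j$.

If $j$ is not a crossing, then $|\Delta'|\ge|\omega_j|/2$ on the step, and integration by parts gives $|q_j|\le6/|\omega_j|$. For a crossing we use van der Corput's lemma: $|\int e^{i\Delta}|\le8\beta^{-1/2}$ on any interval where $|\Delta''|\ge\beta$. It applies with $\beta=v_j/2$ when $v_j\ge16$. Since $|q_j|\le1$, we always have $|q_j|\le Cv_j^{-1/2}$. Together,
\begin{equation}
\label{decay}
|q_j|\le C\big(1+\max\{|\omega_j|,|r_j|\}\big)^{-1/2}.
\end{equation}

We now prove Eq.~(\ref{far}), for which $\Delta=g+\psi$. By Ball's cube slicing theorem \cite{Ball}, a sum of independent uniform variables with total variance $\sigma^2$ has density at most $1/(\sqrt6\,\sigma)$. Since $\psi'(j)=\delta\sum_{i<j}(j-i-1/2)\xi_i$, the density of $\omega_j$ is at most $Cj^{-3/2}$ for $j\ge1$, whatever $g$.

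\paragraph{Far steps that are not crossings.}
Here $|\omega_j|>\max\{8,R\}$. Splitting the expectation at $|\omega_j|=j^{3/2}$, we see that step $j$ contributes at most
$C\min\{R^{-1},(j+1)^{-3/2}\ln(j+2)\}$.
The sum over $j$ tends to zero as $R\to\infty$, uniformly in $g$.

\paragraph{Far crossings.}
Here $v_j\ge R/2$. For $v\in\{4,8,16,\dots\}$, we count the crossings with $v\le v_j<2v$. Divide time into windows of $m=\lceil v/32\rceil\le v/4$ steps. If the window starting at $im$ contains such a crossing, then $|\Delta''|\le3v$ throughout it, and
\begin{equation}
|\omega_{im}|\le4v+3vm\le2v^2 .
\end{equation}
For $i\ge1$, this has probability at most $Cv^2(im)^{-3/2}\le C'v^{1/2}i^{-3/2}$.

A window contains at most $17$ such crossings. For $v\le32$ it has only one step. For $v\ge64$ we have $|\Delta''|\ge v-4-4m\ge v/2$ throughout it, while each crossing needs $|\omega_j|\le4v$.

The expected count is therefore at most $17(1+\sum_{i\ge1}\min\{1,C'v^{1/2}i^{-3/2}\})\le Cv^{1/3}$. Each crossing has $|q_j|\le Cv^{-1/2}$, so this class contributes at most $Cv^{-1/6}$. The sum over dyadic $v\ge R/4$ is $O(R^{-1/6})$. Equation (\ref{far}) thus holds for large $R$.

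\section{Sampled and continuous scalar products}
\label{app:sample}

We bound the difference
\begin{equation}
{\cal E}=2h\sum_k\cos\phi(kh)\cos\tilde\phi(kh)-\int\cos(\phi-\tilde\phi)\,dt
\end{equation}
in two situations, using $2\cos\phi\cos\tilde\phi=\cos(\phi-\tilde\phi)+\cos(\phi+\tilde\phi)$.

\paragraph{One block (Sec.~\ref{sec:search}).}
Here $\phi=P_z+\alpha$ and $\tilde\phi=P_z+\beta$, with $\alpha,\beta\in\cS_1$. The difference term is a Riemann sum with error $O(h)$.

For the true cell, $P_z'$ is within $O(1)$ of the true frequency. For large $\omega_l$, the increments of $2P_z$ between samples thus lie in $[h\omega_l,2\pi-h\omega_l]$, and they are monotone. The Kuzmin-Landau lemma \cite{GK}, used for a similar purpose in \cite{CP}, bounds by $4/\theta$ any sum of unit phasors whose phase increments are monotone and lie in $[\theta,2\pi-\theta]$. Since $e^{i(\alpha+\beta)}$ has bounded variation on the block, summation by parts gives ${\cal E}=O(h+1/\omega_l)$. The constants depend on $\ell$ only.

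\paragraph{The whole interval (Sec.~\ref{sec:lower}).}
Let $\theta=\phi\pm\tilde\phi$, $\theta_k=\theta(kh)$ and $d_k=\theta_{k+1}-\theta_k$. By Eq.~(\ref{confine}), $|\theta''|\le6K$, so $\sum_k|d_{k+1}-d_k|\le6hK^2$. For a function $F$ that is smooth on a fixed compact interval containing the $d_k$, summation by parts gives
\begin{equation}
\label{abel}
h\sum_kF(d_k)\big(e^{i\theta_{k+1}}-e^{i\theta_k}\big)=O(h+h^2K^2).
\end{equation}
For the sum of the phases, $d_k\in[\pi/2,3\pi/2]$. With $F(d)=1/(e^{id}-1)$, the left side is $h\sum_ke^{i\theta_k}$.

For the difference, $|d_k|\le\pi/2$. We take $F(d)=1/(e^{id}-1)-1/(id)$, which is smooth at $0$. The left side is then $h\sum_ke^{i\theta_k}-\int e^{i\bar\theta}dt$, where $\bar\theta$ interpolates the $\theta_k$ linearly. Replacing $\bar\theta$ by $\theta$ costs $O(h^2K^2)$. As $h=O(K^{-2})$, we conclude that ${\cal E}=O(K^{-2})$.

\section{Bounding $\kappa$ from above}
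\label{app:upper}

Let $\nu$ be a prior on $\cS_1$, and let $I[u]$ be the mutual information between a random signal $u$ and its observation in white noise at rate $b$ on $[0,\ell]$. Since $\E_\phi\ln e_\ell(\phi)=b\ell/2$,
\begin{equation}
\E_\nu\ln Z_\ell=b\ell/2-I[e^{i\phi}] .
\end{equation}

We have $I[e^{i\phi}]\le I[\phi]$. This is an instance of the contraction principle of Aishwarya and Li \cite{AL}, and it can be checked as follows. Observe $\phi$ at rate $b-s$ and $e^{i\phi}$ at rate $s$, in independent noises. The derivative of the mutual information with respect to either rate is half the minimum mean square error of the corresponding signal \cite{GSV}. This error is half the mean squared distance between two independent posterior draws, and $|e^{i\phi}-e^{i\tilde\phi}|\le|\phi-\tilde\phi|$. The information is therefore nonincreasing in $s$.

Subtract from $\phi$ a cubic polynomial so that the remainder $\chi$ has zero mean and $\chi,\chi',\chi''$ take equal values at $0$ and $\ell$. Then $\chi'''$ is $\phi'''$ minus its mean, so $\int(\chi''')^2\le\ell$. The real orthonormal Fourier basis has two functions at each frequency $2\pi n/\ell$, $n\ge1$. If $\chi_j$ are the coefficients and $\Omega_j$ their frequencies, then $\sum_j\Omega_j^6\E\chi_j^2\le\ell$.

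Information is subadditive over orthogonal components of a white-noise channel, and a scalar component $u$ carries at most $\frac12\ln(1+b\E u^2)$. The projection of $\phi$ on the cubics has four components of polynomial size, so it carries $O(\ln\ell)$. The orthogonal component is also a projection of $\chi$, so it carries at most $I[\chi]$. Hence
\begin{equation}
I[\phi]\le\frac12\sum_j\ln(1+b\,\E\chi_j^2)+O(\ln\ell).
\end{equation}

For $y\ge0$ and $\beta>0$, we have $\ln(1+y)\le\beta y+(\beta-1-\ln\beta)\one_{\beta<1}$. Apply this with $\beta=\Omega_j^6/7$. The second term decreases with the frequency, so its sum is bounded by an integral. Using $\int_0^1(x^6-1-6\ln x)\,dx=36/7$, we get
\begin{equation}
I[\phi]\le\frac{b\ell}{14}+\frac{18\cdot7^{1/6}}{7\pi}\,\ell+O(\ln\ell),\qquad
D_\ell(b)\ge\frac{3\ell}7\Big(b-\frac6\pi7^{1/6}\Big)-O(\ln\ell).
\end{equation}
The criterion (\ref{criterion}) thus holds for every $b>(6/\pi)7^{1/6}$. Since $\kappa\le b_\ell$, the upper bound in Eq.~(\ref{bracket}) follows.

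\section{Bounding $\kappa$ from below}
\label{app:lower}

We construct a prior on $\cS_1$ whose second moment stays bounded at $b=5/14$, which makes it invisible. In this appendix, blocks have length $w=7$ and centers $t_j$, and $q_j$ is the overlap over block $j$.

Start from $\phi=\phi'=\phi''=0$. On block $j\ge0$, set
\begin{equation}
\phi'''=a\xi_j\pm\frac{32\alpha_j}{w^3},\qquad a=1-\frac{32\pi}{w^3},
\end{equation}
with the plus sign on the first and last quarters and the minus sign on the middle half. The variables are independent, $\xi_j$ being uniform on $[-1,1]$ and $\alpha_j$ on $[-\pi,\pi]$. Thus $|\phi'''|\le1$. After block $j$, its contribution to the phase is
\begin{equation}
\alpha_j+a\xi_j\big[w(t-t_j)^2/2+w^3/24\big].
\end{equation}

We have to bound $\E\exp(b\re\sum_jq_j)$ for two independent draws, uniformly in the number of blocks. Block $0$ contributes a bounded factor. By the Cauchy-Schwarz inequality, it suffices to treat the blocks $j\ge1$ of one parity, with $2b$ in place of $b$.

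The $\alpha$'s of the other parity rotate these $q_j$ by independent uniform angles and leave their moduli unchanged. The expectation therefore equals
\begin{equation}
\label{bessel}
\E\prod_jI_0(2b|q_j|)\le\E\prod_j\big(1+\beta|q_j|^2\big),\qquad\beta=\frac{I_0(2bw)-1}{w^2},
\end{equation}
where we used the power series of $I_0$ and $|q_j|\le w$.

Condition on both draws up to some block, and consider the overlap $q$ of a later block, with $n$ blocks in between. Write $|q|^2$ as a double integral over times $s,t$, and put $u=(s+t)/2$ and $v=t-s$. Averaging over the $\xi$'s of the intermediate blocks gives
\begin{equation}
\E|q|^2\le\int_{\rm block}du\int_{\mathbb R}dv\prod_m\Big(\frac{\sin c_mv}{c_mv}\Big)^2,\qquad c_m=aw(u-t_m).
\end{equation}
The inner integral is $2\pi$ times the density at $0$ of $\sum_mc_m(\xi_m-\tilde\xi_m)$. By Ball's theorem it is at most $\pi(\sum_mc_m^2)^{-1/2}$. Thus
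\begin{equation}
\E|q|^2\le\frac{\pi B_n}{aw},\qquad B_n=\int_0^1\Big[\sum_{m=0}^{n-1}(y+m+\tfrac12)^2\Big]^{-1/2}dy .
\end{equation}
We have $B_1=\ln3$. For $n\ge3$, the sum is at least $n(4n^2-1)/12\ge35n^3/108$. Only odd $n$ occur, and by convexity
\begin{equation}
\sum_{n\text{ odd}}B_n\le\ln3+\sqrt{\frac{108}{35}}\;\frac12\int_2^\infty x^{-3/2}dx<2.35 .
\end{equation}

At $b=5/14$, $I_0(2bw)=I_0(5)<28$. The conditional mean of $\sum\beta|q_j|^2$ over the later blocks of the same parity is then at most
\begin{equation}
\frac{27\times2.35\,\pi}{343-32\pi}<0.83 .
\end{equation}
Bound the first factor in Eq.~(\ref{bessel}) by a constant and expand the others. The terms of degree $k$ contribute at most $0.83^k$. The second moment is bounded, and $\kappa\ge5/14$.

\end{document}
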